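\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BA}{\mathbb A}
\newcommand{\CP}{\mathbf{CP}^\infty}
\newcommand{\kk}{\mathbf k}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
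\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title[Classification of cyclic symmetries]{Classification of the cyclic symmetries of $A_n$-quivers and their higher analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

We determine all cyclic symmetries of a family of categories met in symplectic geometry, in the theory of matrix factorizations, and in $K$-theory. The first member of the family is the sequence of derived categories of $A_n$-quivers. Nadler~\cite{N} and Dyckerhoff--Kapranov~\cite{DK} proved that, with two-periodic coefficients over a field, this sequence extends to a functor on Connes' cyclic category. Lurie~\cite{L} found the twisted form of this statement which holds over the sphere spectrum. In the later members of the family, the quivers are replaced by Iyama's higher Auslander algebras of type $A$. For every member, and over every commutative ring spectrum, we compute the entire space of extensions to the cyclic category and to its finite covers.

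Here is the notation needed for the statement. Let $\Lambda_\infty$ be the paracyclic category and $\Lambda_r$ its quotient by $r$ full rotations, so that $\Lambda_1=\Lambda$ is the cyclic category. Each contains the simplex category $\Delta$. Let $R$ be an $E_\infty$-ring and $\sC_R$ the $\infty$-category of small idempotent complete $R$-linear stable $\infty$-categories. For $d\geq 1$, let
$$
\cA_{d,R}:\Delta\longrightarrow \sC_R
$$
be the functor corepresenting the $d$-dimensional Waldhausen S-construction (Definition~\ref{defn A}). For $d=1$, its value on $[n]$ consists of the representations of the $A_n$-quiver in perfect $R$-modules. Finally, let $L$ be the universal line bundle on $\CP$, and let
$$
J_R: BU\simeq B^2(\Z\times BU)\longrightarrow B^2\Pic(\Sph)\longrightarrow B^2\Pic(R)
$$
be the infinite loop map given by Bott periodicity and the complex $J$-homomorphism.

\begin{thm}[Theorem~\ref{main thm} below]\label{intro thm}
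Let $d,r\geq 1$. The space of extensions of $\cA_{d,R}$ to $\Lambda_\infty$ is contractible. The space of its extensions to $\Lambda_r$ is equivalent to the space of pointed null-homotopies of
$$
\CP\xrightarrow{\ L^{r}+L^{2r}+\cdots+L^{dr}-d\ } BU\xrightarrow{\ J_R\ } B^2\Pic(R).
$$
\end{thm}

Up to Morita equivalence, the theorem of \cite{N, DK} says that this space is nonempty when $d=r=1$ and $R=\kk[u,u^{-1}]$, with $\kk$ a field and $u$ of degree two. In Section~\ref{sec periodic} we deduce the following from Theorem~\ref{intro thm}.

\begin{enumerate}
\item Over $\kk[u,u^{-1}]$ the cyclic structure is far from unique. For each $d$, the equivalence classes of cyclic extensions are in bijection with $\kk^\times\times\prod_{i\geq 1}\kk$.
\item The $A_n$-quiver categories over $R$ have a cyclic extension if and only if $R$ receives an $E_2$-ring map from periodic complex bordism.
\item Periodicity alone does not suffice. There is an $E_\infty$-ring with a unit of degree two over which no extension to $\Lambda_r$ exists, for any $d,r\geq 1$.
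\end{enumerate}

\begin{remark}
The closest earlier results are those of Lurie~\cite{L} and T.~Heine~\cite{H}. For $d=1$, Lurie's theorem (Theorem~\ref{lurie} below) produces an extension from a null-homotopy, and we use it as an input. Heine classifies $2$-functors on the paracyclic $2$-category by complexes of spherical functors, and the cyclic ones as fixed points of a circle action. He computes the autoequivalence by which the generating loop acts, which is $\Sigma^{d(d+1)}$ on complexes concentrated in degree $d$.

The main new point here is the determination, for $d\geq 2$, of the rotation action with all of its coherences (Theorem~\ref{recursion}). The generating loop does not determine it. Already for $d=2$, it differs from the actions obtained by cubing Lurie's action or by running it at triple speed (Example~\ref{ex nine}).
\end{remark}

\begin{remark}
Our functors are covariant, and the self-duality of $\Lambda$ converts them to the variance of \cite{N}. They are homotopy coherent functors, and we do not look for explicit $A_\infty$-models such as the one given there.
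\end{remark}

We now place the theorem in the three subjects named above.

\subsection{Symplectic geometry}
Over a discrete ring, Dyckerhoff--Jasso--Lekili~\cite{DJL} identify $\cA_{d,R}([n])$ with the partially wrapped Fukaya category of the $d$th symmetric power of a disk with $n+1$ stops. In the coordinates given by elementary symmetric functions, rotation of $\mathbf C$ acts on $\operatorname{Sym}^d\mathbf C$ with weights $1,\ldots,d$. These are the weights in Theorem~\ref{intro thm}. Null-homotopies of maps to $B^2\Pic(R)$ are known in this context as Maslov data (see for instance~\cite{SZ}). So the theorem can be read as saying that cyclic symmetries are rotation-equivariant Maslov data. This is only motivation, and no symplectic geometry enters the proofs.

\subsection{Algebraic geometry}
The cyclic object of \cite{DK}, and its $r$-cyclic variants in~\cite{DK2}, are built from matrix factorizations of $x^{n+1}$. Lurie~\cite[\S 3]{L} defines matrix factorizations for any category with an action of filtered spectra, the shift map $t$ serving as the potential. We use his construction to raise $d$ by one. We exhibit a paracyclic category $\cE_d$ with an action of filtered spectra, such that inverting $t$ gives the $d$th member of our family and taking matrix factorizations gives the next member. One rotation shifts the filtration by $d+1$ steps, and this produces the summand $L^{d+1}$.

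\subsection{$K$-theory}
The $d$-dimensional S-construction~\cite{P, D, DJW} is a $d$-fold delooping of algebraic $K$-theory. Its paracyclic structure is studied in \cite{B, DJL, H}. Under Dyckerhoff's categorified Dold--Kan correspondence~\cite{D}, it corresponds to a complex concentrated in degree $d$. Our Proposition~\ref{level} is this case of the correspondences of \cite{D,H}, stated for ordinary functors in place of $2$-functors. We prove it directly, since the extensions we classify are not assumed to be $2$-functors.

\section{Stable categories of quiver representations}

From now on, category means $\infty$-category, with the conventions of \cite{HTT, HA}. Let $\sC$ be the presentably symmetric monoidal category of small idempotent complete stable categories. Its unit is $\Perf(\Sph)$. For a commutative algebra $\cV$ in $\sC$, let $\sC_\cV$ be its category of modules, so that $\sC_R=\sC_{\Perf(R)}$. Generation always refers to thick subcategories, quotients are idempotent completed Verdier quotients, and $\hom$ denotes a mapping spectrum.

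For a poset $P$, let $\Sph[P]\in\sC$ be the category of compact presheaves of spectra on $P$. It is generated by the representables $h_x$, and exact functors $\Sph[P]\to\cC$ are the same as functors $P\to\cC$.

The category $\Lambda_\infty$ has objects $[n]$ for $n\geq 0$. A morphism $x:[m]\to[n]$ is a weakly increasing map $\Z\to\Z$, $i\mapsto x_i$, with $x_{i+m+1}=x_i+n+1$. We record it as $(x_0,\ldots,x_m)$, and call it injective or surjective if the map $\Z\to\Z$ is. The morphisms with $0\leq x_0$ and $x_m\leq n$ form $\Delta$. We write $\delta_i$ for the coface omitting $i$, and $\sigma_i$ for the codegeneracy identifying $i$ and $i+1$.

The group $\Aut[n]$ is generated by $\tau:i\mapsto i+1$. The full rotations $\tau^{n+1}$ form an automorphism of the identity functor, and so give an action of the circle $T=B\Z$ on $\Lambda_\infty$. They act freely on sets of morphisms. Hence the category $\Lambda_r$ obtained by imposing $\tau^{r(n+1)}=\id$ is the homotopy quotient of $\Lambda_\infty$ by $B(r\Z)$; see \cite[Appendix B]{NS}.

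Let $I$ stand for either $\Delta$ or $\Lambda_\infty$. For a functor $X$ on $I$, we write $X^n=X([n])$, and $f_*$ or simply $f$ for $X(f)$. Let $P_d^n$ be the set $I([d],[n])$ with the pointwise order. Postcomposition makes $P_d$ a functor from $I$ to posets.

Suppose $x\in P_d^n$ is injective, with $x_0>0$ if $I=\Delta$. Then the elements $x-v$, for $v\in\{0,1\}^{d+1}$, lie in $P_d^n$. We call them the \emph{cube at $x$}, and write $S_x\in\Sph[P_d^n]$ for the total cofiber of the corresponding cube of representables. Put $c=S_{\delta_0}\in\Sph[P_d^{d+1}]$. The injective vertices of the cube at $\delta_0$ are $\delta_0,\ldots,\delta_{d+1}$.

\begin{defn}\label{defn A}
For $d\geq 0$, define functors $\cE_d,\cA_d:I\to\sC$ by
$$
\cE_d^n=\Sph[P_d^n]/\langle h_x : x\text{ not injective}\rangle,
\qquad
\cA_d^n=\cE_d^n/\langle f_*c : f\in I([d+1],[n])\rangle.
$$
Put $\cA_{d,R}=\cA_d\otimes\Perf(R)$.
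\end{defn}

For $I=\Delta$, exact functors $\cA_d^n\to\cC$ are the $n$-simplices of the $d$-dimensional S-construction of $\cC$. Proposition~\ref{level} will show that the paracyclic $\cA_d$ restricts to the cosimplicial one, which justifies the shared notation.

\begin{example}[$d=0$]\label{ex zero}
We invert all arrows of the weakly contractible poset $P_0^n$. Thus $\cA_0$ is constant with value $\Perf(\Sph)$.
\end{example}

\begin{example}[$d=1$]
For $I=\Delta$, the relations say that $h_{(i,i)}=0$ and that $h_{(i,j)}\to h_{(i,k)}\to h_{(j,k)}$ is a cofiber sequence. So $\cA_1^n$ is freely generated by the $A_n$-quiver $h_{(0,1)}\to\cdots\to h_{(0,n)}$.
\end{example}

\begin{lemma}\label{homs}
Let $Z\subset P_d^n$ be a subset and $x\notin Z$. The following hold in $\Sph[P_d^n]/\langle h_z:z\in Z\rangle$.
\begin{enumerate}
\item $\hom(h_x,h_x)=\Sph$, and $\hom(h_y,h_x)=0$ unless $y\leq x$.
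\item If $S_x$ is defined, then $\hom(h_y,S_x)$ is $\Sph$ for $y=x$ and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The ind-completion of the kernel consists of the presheaves left Kan extended from $Z$. So in the quotient we have
$$
\hom(h_y,F)=\cof\Big(\colim_{z\in Z,\ z\geq y}F(z)\longrightarrow F(y)\Big).
$$
This gives (1). The spectrum $S_x(y)$ is a tensor product over $0\leq i\leq d$ of cofibers, the $i$th being $\Sph$ if $y_i=x_i$ and zero otherwise. Thus $S_x$ is supported at $x$ with value $\Sph$, and (2) follows.
\end{proof}

\section{Adjointable functors: a Yoneda lemma}

\begin{defn}
A functor $X$ from $I$ to categories is \emph{adjointable} if, for all $1\leq i\leq n$, the identity $\sigma_{i-1}\delta_i=\id_{[n-1]}$ is the unit of an adjunction $X(\delta_i)\dashv X(\sigma_{i-1})$.
\end{defn}

This is a condition on the restriction of $X$ to $\Delta$. By composing adjunctions, it gives $\ell_*\dashv s_*$ whenever $s$ is a surjection of $\Delta$ and $\ell$ is its least section. Such sections $\ell$ are exactly the injections with $\ell_0=0$. The functor $P_d$ is adjointable since $\delta_i\sigma_{i-1}\leq\id$. The adjunctions pass to $\Sph[P_d]$ and then to its quotients $\cE_d$ and $\cA_d$.

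Write $\Nat(Y,X)$ for the end of the categories $\Fun(Y^n,X^n)$. For functors with values in $\sC$, write $\Hom(Y,X)\in\sC$ for the end of the categories of exact functors. The next statement reflects the principle that being $2$-simplicial is a property; compare \cite[\S 3.3]{DKSS} and \cite[\S 5.2]{Ab}.

\begin{prop}\label{yoneda}
If $X$ is adjointable, then evaluation at $\id\in P_d^d$ is an equivalence $\Nat(P_d,X)\to X^d$. If moreover $X$ takes values in $\sC$ and $X^n=0$ for $n<d$, then $\Hom(\cE_d,X)\simeq X^d$.
\end{prop}

\begin{proof}
The second claim follows from the first, because a non-injective morphism out of $[d]$ factors through $[d-1]$. We prove the first in three steps.

Step (1). Suppose $I=\Delta$ and $d=0$, so that $P_0^n=\Delta^n$. Represent $X$ by a Reedy fibrant cosimplicial object for the Joyal model structure. Then $\Nat(P_0,X)$ is the limit of the tower $\Tot_nX$, with $\Tot_0X=X^0$. We show that $\Tot_nX\to\Tot_{n-1}X$ is a trivial fibration for $n\geq 1$.

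A lifting problem against $\partial\Delta^k\subset\Delta^k$ amounts to a lifting problem for the matching map $p:X^n\to M^nX$ against $\partial(\Delta^n\times\Delta^k)\subset\Delta^n\times\Delta^k$. In it, the vertex $(0,0)$ goes to an object $a=\ell_*x$, where $x\in X^0$ and $\ell:[0]\to[n]$ is the initial vertex. Every nondegenerate simplex outside the boundary has positive dimension and starts at $(0,0)$. So we can fill these simplices one at a time, provided $a$ is $p$-initial.

Let $z\in X^n$ have image $z_0\in X^0$. For every surjection $s:[n]\to[j]$, including the identity, the map $\Map(s_*a,s_*z)\to\Map(x,z_0)$ is an equivalence by adjointability. Now $\Map(pa,pz)$ is the limit of these spaces over the poset of non-identity surjections. That poset has a final object, so is weakly contractible. Hence $\Map(a,z)\to\Map(pa,pz)$ is an equivalence, and $a$ is $p$-initial.

Step (2). In general, call a pair $x\leq y$ in $P_d^n$ \emph{short} if $y_i\leq x_{i+1}$ for all $i$ (for $0\leq i<d$ when $I=\Delta$). Any pair lying between the ends of a short pair is short. Let $Q^n$ be the subcomplex of the nerve of $P_d^n$ formed by the chains whose ends are a short pair.

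Let $\rho:\Delta^{\times(d+1)}\to\Delta\to I$ be the ordinal sum. A $k$-simplex $x^0\leq\cdots\leq x^k$ of $Q^n$ is the same as a morphism
$$
(x^0_0,\ldots,x^k_0,\ x^0_1,\ldots,x^k_1,\ \ldots,\ x^0_d,\ldots,x^k_d):\rho([k],\ldots,[k])\to[n].
$$
So $Q^n$ is the diagonal of the multisimplicial set $I(\rho(-),[n])$, that is, its coend with $\Delta^{k_0}\times\cdots\times\Delta^{k_d}$. Both factors are Reedy cofibrant, so this is a homotopy coend. In other words, $Q$ is the left Kan extension along $\rho$ of the functor $\prod_i\Delta^{k_i}$. Thus $\Nat(Q,X)$ is obtained from $X\circ\rho$ by applying $\Nat(P_0,-)$ in each variable. As $X\circ\rho$ is adjointable in each variable, Step (1) gives $\Nat(Q,X)\simeq X^d$, by evaluation at $\id$.

Step (3). It remains to see that the inclusion of $Q^n$ in the nerve of $P_d^n$ is inner anodyne. The poset $P_d^n$ is a lattice with finite intervals. Given $x<y$, choose $i$ with $x_i<y_i$, and increase $i$ as long as $x_{i+1}=x_i$. Raising the coordinate $x_i$ by one then gives an element of $[x,y]$. Hence every atom of $[x,y]$ is obtained by raising one coordinate by one, and the join $z$ of the atoms makes a short pair with $x$.

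Suppose $x<y$ is not short. Then $z$ lies in the open interval $K=(x,y)$, and the inequalities $w\geq w\wedge z\leq z$ contract $K$. Therefore $K\subset K\star\{y\}$ is left anodyne, by the duals of \cite[4.1.1.3, 4.1.3.1]{HTT}. By \cite[2.1.2.3]{HTT}, the inclusion
$$
(\{x\}\star K)\cup_K(K\star\{y\})\subset\{x\}\star K\star\{y\}
$$
is inner anodyne. The nerve of $P_d^n$ is built from $Q^n$ by pushouts along these inclusions, one for each pair that is not short, in order of increasing size of $[x,y]$.
\end{proof}

\begin{defn}
Let $X:I\to\sC$ be adjointable. Let $N^nX\subset X^n$ be the full subcategory killed by $\sigma_0,\ldots,\sigma_{n-1}$, and let $D^nX\subset X^n$ be generated by the images of $\delta_1,\ldots,\delta_n$. We say $X$ has \emph{level $d$} if $N^nX=0$ for all $n\neq d$.
\end{defn}

By adjunction, $N^nX$ is the right orthogonal of $D^nX$. We apply the same terms to functors into $\sC_\cV$ by forgetting the module structure.

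\begin{lemma}\label{normal}
Let $X:I\to\sC_\cV$ be adjointable, where every object of $\cV$ is dualizable.
\begin{enumerate}
\item The functor $N^nX\to X^n/D^nX$ is an equivalence.
\item If $\Phi:\sC_\cV\to\sC$ is lax $\sC$-linear, then $\Phi X$ is adjointable and $N^n(\Phi X)\simeq\Phi(N^nX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By dualizability, right adjoints of $\cV$-linear functors are $\cV$-linear. So the adjunctions $\delta_i\dashv\sigma_{i-1}$ are $\cV$-linear. As in the classical Dold--Kan theorem, put
$$
\kappa_i=\cof(\delta_i\sigma_{i-1}\to\id),\qquad \kappa=\kappa_n\cdots\kappa_1.
$$
We have $\sigma_{i-1}\kappa_i=0$. For $j<i-1$, the identity $\sigma_j\delta_i\sigma_{i-1}=\delta_{i-1}\sigma_{i-2}\sigma_j$ shows that $\kappa_i$ preserves the kernel of $\sigma_j$. So $\kappa$ takes values in $N^nX$. The fiber of $y\to\kappa y$ lies in $D^nX$, and is zero if $y\in N^nX$. This proves (1).

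A lax $\sC$-linear functor induces exact functors between categories of linear functors, compatibly with composition. Hence $\Phi$ preserves the adjunctions and zero functors, and takes $\kappa$ to the corresponding endofunctor of $\Phi X^n$. Applying $\Phi$ to the inclusion $N^nX\to X^n$ and to its retraction $\kappa$ gives inverse equivalences between $\Phi(N^nX)$ and $N^n(\Phi X)$.
\end{proof}

\begin{lemma}\label{NE}
We have $N^n\cE_d=0$ unless $n=d$ or $n=d+1$, and $N^d\cE_d=\cE_d^d$. The category $N^{d+1}\cE_d$ is generated by the objects $c_j=S_{\delta_0\tau^j}$, where $j=0$ if $I=\Delta$ and $j\in\Z$ if $I=\Lambda_\infty$. These are mutually orthogonal and have endomorphism ring $\Sph$. Moreover, $\cA_d$ has level $d$.
\end{lemma}

\begin{proof}
For $n<d$ there are no injections $[d]\to[n]$, so $\cE_d^n=0$. In general, $\cE_d^n/D^n\cE_d$ is obtained from $\Sph[P_d^n]$ by killing every $h_x$ such that $x$ is not injective or omits one of the residues $1,\ldots,n$ modulo $n+1$. Nothing survives if $n>d+1$.

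If $n=d+1$, the survivors are the $\delta_0\tau^j$. Two distinct survivors differ by at least two in some coordinate. So the cube at a survivor $x$ contains no other survivor, and $S_x\simeq h_x$ in the quotient. By Lemma~\ref{homs}(2), these objects are mutually orthogonal with endomorphism ring $\Sph$. By the same lemma, $S_x\in\cE_d^{d+1}$ is right orthogonal to $D^{d+1}\cE_d$. Now apply Lemma~\ref{normal}(1).

For the last claim, we must check that each survivor $x$ dies in $\cA_d^{d+1}/D^{d+1}\cA_d$. Write $x=f\delta_i$, where $f=\id$ if $I=\Delta$ and $f=\tau^{x_0}$ if $I=\Lambda_\infty$. The morphisms $f\delta_k$ with $k\neq i$ omit nonzero residues. Thus $x$ is the only surviving vertex of the cube defining $f_*c$, and $h_x$ is a shift of $f_*c=0$.
\end{proof}

\section{Filtered spectra: paracyclic functoriality}

Let $\Fil=\Sph[\Z]$ be the category of finite filtered spectra, where $\Z$ has its usual order and $h_i\otimes h_j=h_{i+j}$. Let $\Gr$ be the category of finite graded spectra, and $\Sph(j)$ the sphere in weight $j$. There are symmetric monoidal functors
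$$
\epsilon:\Fil\to\Perf(\Sph),\quad h_j\mapsto\Sph,
\qquad\qquad
\gr:\Fil\to\Gr,\quad h_j\mapsto\Sph(j).
$$
The first is the quotient by the objects $\cof(h_{j-1}\to h_j)$.

If $F\in\Fil$ is invertible, then $\bigoplus_j\gr_jF$ is an invertible spectrum, hence a sphere. So $\gr F$ lies in a single weight, and $F\simeq\Sigma^ah_j$. Thus the evident map of $E_\infty$-groups is an equivalence
\begin{equation}\label{pic fil}
\Pic(\Sph)\times\Z\simeq\Pic(\Fil),
\end{equation}
and $\epsilon$ induces the first projection.

We will apply the following recognition principle twice.

\begin{lemma}\label{recognition}
Let $\cH$ be an associative algebra in $\sC$, generated by the powers of an invertible object $\lambda$, and let $t:1\to\lambda$ be a morphism. Assume:
\begin{enumerate}
\item $\hom(1,1)\simeq\Sph$, and $\hom(\lambda^i,1)=0$ for $i>0$;
\item either $\hom(\lambda^i,\cof t)=0$ for all $i\leq 0$, or $\hom(\cof t,\lambda^i)=0$ for all $i\geq 1$.
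\end{enumerate}
Then the space of monoidal equivalences $\Fil\to\cH$ is contractible. Such an equivalence takes the arrow $h_0\to h_1$ to an arrow isomorphic to $t$.
\end{lemma}

\begin{proof}
By (1), $\hom(\lambda^i,\lambda^j)=0$ for $i>j$. For $i\leq j$, induction using (2) shows that $\hom(\lambda^i,\lambda^j)$ is freely generated over $\Sph$ by the composite of the maps $\lambda^k\otimes t$ with $i\leq k<j$.

Let $\cU\subset\cH$ be the subcategory with objects the $\Sigma^a\lambda^i$, and with morphisms those $x\to y$ which freely generate $\hom(x,y)$. By the previous paragraph, $\cU$ is closed under composition and tensor product. Also, the monoidal functor $w:\cU\to\Z$, $\Sigma^a\lambda^i\mapsto i$, is both a left and a right fibration. The poset $\Z$ is weakly contractible, so the monoidal functor $\cU\to\Z\times|\cU|$ is an equivalence, where $|\cU|$ is the groupoid completion. Monoidal sections of $w$ are therefore monoidal functors from $|\Z|\simeq\mathrm{pt}$ to $|\cU|$, and they form a contractible space.

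Exact monoidal functors $\Fil\to\cH$ are the same as monoidal functors $\Z\to\cH$. Those given by sections of $w$ are fully faithful on generators and hit generators, so they are equivalences. In particular, by \eqref{pic fil}, $\cU$ contains all invertible objects of $\cH$. So any monoidal equivalence restricts to a monoidal functor $\Z\to\cU$. Its composite with $w$ is additive, increasing and surjective, hence is the identity. Finally, any arrow of $\cU$ from $1$ to an object of weight one is isomorphic to $t$.
\end{proof}

\begin{prop}\label{end}
Let $I=\Lambda_\infty$. The space of monoidal equivalences $\Fil\to\End(\cE_d)$ is contractible. Under such an equivalence, precomposition with $\tau^j$ corresponds to $\Sigma^{dj}h_j$. The $\Fil$-module $\cE_d^d$ is freely generated by $h_{\id}$, and $S_{\tau^j}$ corresponds to a shift of $\cof(h_{j-1}\to h_j)$.
\end{prop}

\begin{proof}
By Proposition~\ref{yoneda}, evaluation at $h_{\id}$ identifies $\End(\cE_d)$ with $\cE_d^d$. The injective elements of $P_d^d$ are the $\tau^j$, so this category is generated by the objects $e_j=h_{\tau^j}$. As an endomorphism of $\cE_d$, the object $e_j$ is precomposition with $\tau^j$. Hence $e_1$ is invertible and $e_j=e_1^j$.

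The cube at $\tau$ has dimension $d+1$, and only its first and last vertices are injective. This gives a cofiber sequence
$$
\Sigma^de_0\longrightarrow e_1\longrightarrow S_\tau.
$$
Put $\lambda=\Sigma^{-d}e_1$, and let $t:1\to\lambda$ be the shift of the first map. The two parts of Lemma~\ref{homs} verify the two hypotheses of Lemma~\ref{recognition}. The remaining claims follow, since $S_{\tau^j}=e_{j-1}\otimes S_\tau$.
\end{proof}

\begin{prop}\label{level}
For either choice of $I$ and any $\cV$, the functor $\cC\mapsto\cA_d\otimes\cC$ is an equivalence from $\sC_\cV$ to the full subcategory of $\Fun(I,\sC_\cV)$ of functors of level $d$. Its inverse is $X\mapsto X^d$. In particular, restriction from $\Lambda_\infty$ to $\Delta$ is an equivalence on functors of level $d$.
\end{prop}

\begin{proof}
First we check that $\cA_d^d\simeq\Perf(\Sph)$, with generator $h_{\id}$. By Lemma~\ref{NE}, the object $c$ is killed by $\sigma_0,\ldots,\sigma_d$. If $I=\Delta$, every morphism $[d+1]\to[d]$ factors through one of these. So $\cA_d^d=\cE_d^d$, which is $\Perf(\Sph)$ by Lemma~\ref{homs}(1).

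If $I=\Lambda_\infty$, there are also the morphisms $g\sigma_{d+1}$, where $\sigma_{d+1}=(0,1,\ldots,d+1)$ and $g:[d]\to[d]$. The morphism $\sigma_{d+1}$ takes the cube at $\delta_0$ to the cube at $\tau$, and $g_*=0$ unless $g$ is a power of $\tau$. So $\cA_d^d$ is the quotient of $\cE_d^d$ by the $S_{\tau^j}$, which is $\Perf(\Sph)$ by Proposition~\ref{end}.

Now let $\cV=\Perf(\Sph)$. By Lemmas~\ref{normal} and~\ref{NE}, the functor $\cA_d\otimes-$ takes values in functors of level $d$. Its right adjoint is $\Hom(\cA_d,-)$. Let $X$ have level $d$. By Lemma~\ref{normal}(1) and induction, $X^n=0$ for $n<d$. Likewise, for $n\geq d$, the category $X^n$ is generated by the objects $\ell_*x$, where $x\in X^d$ and $\ell$ is the least section of a surjection $s:[n]\to[d]$ of $\Delta$. Every map $\cE_d\to X$ takes $c$ into $N^{d+1}X=0$. Therefore
$$
\Hom(\cA_d,X)\simeq\Hom(\cE_d,X)\simeq X^d.
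$$
So the unit of the adjunction is an equivalence, and the counit is an equivalence at $[d]$.

It remains to show that a map $\varphi:X\to Y$ of functors of level $d$ is an equivalence if $\varphi^d$ is. The image of $\varphi^n$ contains generators. The equivalences $s_*:\hom(\ell_*x,y)\to\hom(x,s_*y)$ commute with $\varphi$, so $\varphi^n$ is fully faithful.

The functor $\cA_d\otimes-$ is $\sC$-linear, so the general case follows by passing to $\cV$-modules.
\end{proof}

\section{Matrix factorizations: raising the dimension}

From here on, $\cE_d$ denotes the paracyclic functor, which we regard as a functor $\Lambda_\infty\to\sC_\Fil$ by Proposition~\ref{end}. The construction $\MF$ below, and the case $d=0$ of Proposition~\ref{raise}, are due to Lurie~\cite[\S\S 3--4]{L}. We include proofs of the properties we need.

We use the standard description of graded spectra as modules in filtered spectra \cite[\S 3.2]{L}. The right adjoint of $\gr$ regards a graded spectrum as a filtered spectrum with zero structure maps. It identifies graded spectra with modules over the algebra $\BA=\cof(h_{-1}\to h_0)$. By \cite[4.8.4.1]{HA}, for $M\in\sC_\Fil$, evaluation at $\Sph(0)$ then identifies $\Fun_\Fil(\Gr,M)$ with the category of $\BA$-modules in $M$.

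Let $\Theta=\Fun_\Fil(\Gr,\Gr)$, an associative algebra in $\sC_\Fil$. Let $\theta\in\Theta$ be the functor $h_1\otimes-$, and let $F\in\Theta$ correspond to the free $\BA$-module on $\Sph(0)$.

\begin{lemma}\label{theta}
There is a cofiber sequence $F\to 1\xrightarrow{\beta}\Sigma^2\theta^{-1}$ in $\Theta$. The objects $\theta^jF$ generate a two-sided ideal, and the quotient $\bar\Theta$ is monoidally equivalent to $\Perf(\Sph)$.
\end{lemma}

\begin{proof}
An object of $\Theta$ is a finite graded spectrum with an action of $\gr\BA=\Sph(0)\oplus\Sigma\Sph(-1)$. This algebra lies in weights $\leq 0$ and is $\Sph$ in weight zero. So each module has a finite filtration by weight, and a module lying in one weight is just a spectrum. Hence the $\theta^j$ generate $\Theta$. The weight filtration of $F$ gives the cofiber sequence.

The bar resolution of $\theta^{-i}$ consists of free modules on objects of weights $\leq -i$. So $\hom(\theta^{-i},1)=0$ for $i>0$. Also $\hom(F,\theta^j)$ is $\Sph$ for $j=0$ and zero otherwise. The cofiber sequence now gives $\hom(1,1)\simeq\Sph$. Thus Lemma~\ref{recognition} applies with $\lambda=\Sigma^2\theta^{-1}$ and $t=\beta$. It identifies $\Theta\to\bar\Theta$ with $\epsilon:\Fil\to\Perf(\Sph)$.
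\end{proof}

The ideal is stable under the action of $\Fil$, so $\Theta\to\bar\Theta$ is a map of algebras in $\sC_\Fil$.

\begin{defn}
For $M\in\sC_\Fil$, put $\MF(M)=\Fun_\Fil(\Gr,M)\otimes_\Theta\bar\Theta\in\sC$.
\end{defn}

\begin{lemma}\label{MF}
\begin{enumerate}
\item $\MF(\Gr)\simeq\Perf(\Sph)$ and $\MF(\Fil)=0$.
\item There is a map of associative $\sC$-algebras $\chi:\sC_\Fil\to\sC$ such that $\MF$ is lax $\sC_\Fil$-linear, where $\sC_\Fil$ acts on $\sC$ through $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\MF(\Gr)=\bar\Theta$. A filtered spectrum with zero structure maps is compact exactly when it is finite as a graded spectrum. So $\Fun_\Fil(\Gr,\Fil)\simeq\Gr$, with $\theta$ acting by the shift of weight. On a generator, $\beta$ acts by a map $\Sph(j)\to\Sigma^2\Sph(j-1)$, which must be zero. It becomes invertible in $\MF(\Fil)$, so that category vanishes.

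(2) Let $\sB$ be the category of right $\bar\Theta$-modules in $\sC_\Fil$. It is a presentable left $\sC_\Fil$-module. The $\sC$-linear functor $\sC\to\sB$, $\cC\mapsto\cC\otimes\bar\Theta$, is left adjoint to the forgetful functor, which is conservative. The unit is an equivalence by Lemma~\ref{theta}, so $\sB\simeq\sC$. The action of $\sC_\Fil$ on $\sB$ is thus classified by a map of $\sC$-algebras $\chi:\sC_\Fil\to\End_\sC(\sB)\simeq\sC$.

The functor $\Fun_\Fil(\Gr,-)$, with values in right $\Theta$-modules in $\sC_\Fil$, is right adjoint to the $\sC_\Fil$-linear functor $-\otimes_\Theta\Gr$. Hence it is lax $\sC_\Fil$-linear. Its composite with the linear functor $-\otimes_\Theta\bar\Theta$ to $\sB\simeq\sC$ is $\MF$.
\end{proof}

\begin{prop}\label{raise}
For $d\geq 0$, there are equivalences of functors $\Lambda_\infty\to\sC$
$$
\cE_d\otimes_\Fil\Perf(\Sph)\simeq\cA_d,\qquad\qquad \MF(\cE_d)\simeq\cA_{d+1}.
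$$
\end{prop}

\begin{proof}
By Proposition~\ref{end}, $N^d\cE_d\simeq\Fil$ as a $\Fil$-module. We claim that $N^{d+1}\cE_d\simeq\Gr$ as a $\Fil$-module.

Precomposition with $\tau^j$ takes $c_0$ to $c_j$, so $h_j\otimes c_0\simeq\Sigma^{-dj}c_j$. The endomorphism algebra of $c_0$ in filtered spectra is $j\mapsto\hom(h_j\otimes c_0,c_0)$. By Lemma~\ref{NE}, it is supported at $0$ with value $\Sph$, as is $\BA$. On filtered spectra supported in degrees $\leq 0$, evaluation at $0$ is a symmetric monoidal localization, whose local objects are those supported at $0$. So an algebra supported at $0$ is determined by its value there, and the two algebras agree. This makes $c_0$ an $\BA$-module. The resulting linear functor $\Gr\to N^{d+1}\cE_d$ takes $\Sph(j)$ to $\Sigma^{-dj}c_j$, and is an equivalence by Lemma~\ref{NE}.

Base change along $\epsilon$ takes $\Fil$ to $\Perf(\Sph)$. It takes $\Gr$ to zero, since $h_0\to h_1$ acts by zero on generators. The functor $\MF$ does the reverse, by Lemma~\ref{MF}. Both are lax $\sC$-linear. By Lemma~\ref{normal}(2), they take $\cE_d$ to functors of level $d$ and $d+1$ respectively, with value $\Perf(\Sph)$ in that degree. Now apply Proposition~\ref{level}.
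\end{proof}

\section{Classification of cyclic functoriality}

Let $G_\cV=B\Pic(\cV)$ be the $E_\infty$-group of free $\cV$-modules of rank one, and abbreviate $G=G_{\Perf(\Sph)}$. The space $\Fun(\Lambda_\infty,\sC_\cV)^\simeq$ has commuting actions of $G_\cV$, by tensor product, and of $T$, by rotation. Both groups are connected, so they preserve the component $\cM(X)$ of any functor $X$.

\begin{defn}
We call $X:\Lambda_\infty\to\sC_\cV$ \emph{rigid} if $\Pic(\cV)\to\Aut_\cV(X)$ is an equivalence. In that case $\cM(X)$ is a $G_\cV$-torsor with a base point and an action of $T$. We write
$$
o(X):\CP=BT\longrightarrow BG_\cV=B^2\Pic(\cV)
$$
for the pointed map classifying it.
\end{defn}

Three properties are immediate from the definition.

(a) On $\pi_2$, the map $o(X)$ takes the generator to the invertible object by which the full rotation acts on $X$.

(b) Let $T$ act on $\sC_\cV$ through a homomorphism $\psi:T\to G_\cV$. A $T$-equivariant structure on $X$ is the same as a pointed homotopy $o(X)\simeq B\psi$. The same holds with $B(r\Z)$ in place of $T$, after restricting $o(X)$.

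(c) Let $\Phi:\sC_\cV\to\sC_{\cV'}$ be equivariant along a homomorphism $\psi:G_\cV\to G_{\cV'}$. If $X$ and $\Phi X$ are rigid, then $o(\Phi X)\simeq B\psi\circ o(X)$.

\begin{lemma}\label{rigid}
The functors $\cA_d\otimes\cV:\Lambda_\infty\to\sC_\cV$ and $\cE_d:\Lambda_\infty\to\sC_\Fil$ are rigid.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{level}. For the second, the fiber of the forgetful map $\Fun(\Lambda_\infty,\sC_\Fil)^\simeq\to\Fun(\Lambda_\infty,\sC)^\simeq$ over $\cE_d$ is the space of algebra maps $\Fil\to\End(\cE_d)$; see \cite[\S 4.7.1]{HA}. The equivalences form a union of components which is preserved by $\Aut(\cE_d)$, and which is contractible by Proposition~\ref{end}. Hence $\Aut_\Fil(\cE_d)\to\Aut(\cE_d)$ is an equivalence. Its composite with $\Pic(\Fil)\to\Aut_\Fil(\cE_d)$ is the restriction of $\Fil\simeq\End(\cE_d)$ to invertible objects, so is also an equivalence.
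\end{proof}

Put $o_d=o(\cA_d):\CP\to B^2\Pic(\Sph)$, and let $\mu_m:\CP\to\CP$ classify $L^m$. We add maps into $B^2\Pic(\Sph)$ using its infinite loop structure.

\begin{thm}\label{recursion}
For all $d\geq 1$, there is a pointed homotopy
$$
o_d\simeq o_1\circ\mu_1+o_1\circ\mu_2+\cdots+o_1\circ\mu_d.
$$
\end{thm}

\begin{proof}
Let $d\geq 0$. By \eqref{pic fil} we have $G_\Fil=G\times T$, so $o(\cE_d)$ is a map $BT\to BG\times BT$. Base change along $\epsilon$ is equivariant along the projection to $G$. So the first component of $o(\cE_d)$ is $o_d$, by (c) and Proposition~\ref{raise}.

On $P_d^n$, postcomposition with $\tau^{n+1}$ equals precomposition with $\tau^{d+1}$. By Proposition~\ref{end}, the full rotation therefore acts on $\cE_d$ by $\Sigma^{d(d+1)}h_{d+1}$. By (a), the second component of $o(\cE_d)$ has degree $d+1$. Since $BT=K(\Z,2)$, we conclude that
$$
o(\cE_d)\simeq(o_d,\mu_{d+1}).
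$$

A lax linear functor commutes with the action of invertible objects. So by Lemma~\ref{MF}(2), $\MF$ is equivariant along the homomorphism $\chi:G\times T\to G$. As $\chi$ comes from a map of $\sC$-algebras, this homomorphism is the product of the identity of $G$ and of $\chi|_T$. Writing $\phi=B(\chi|_T)$, we have $B\chi(a,b)=a+\phi(b)$. Applying (c) and Proposition~\ref{raise} once more gives
$$
o_{d+1}\simeq o_d+\phi\circ\mu_{d+1}.
$$
The map $\phi$ does not depend on $d$. The constant functor $\cA_0$ of Example~\ref{ex zero} is $T$-invariant, so $o_0$ is null by (b). Hence $\phi\simeq o_1$, and the theorem follows by induction.
\end{proof}

To identify $o_1$, we appeal to the main construction of \cite{L}. The equivariance is established in \S\S 3--4 there, and the comparison with the $J$-homomorphism in \S\S 5--6.

\begin{thm}[Lurie]\label{lurie}
The cosimplicial stable category corepresenting Waldhausen's S-construction extends to a $T$-equivariant functor on $\Lambda_\infty$. Here $T=B\Z$ acts on stable categories through the $E_2$-map
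$$
\Z\simeq\Omega^2\CP\longrightarrow\Omega^2BU\simeq\Z\times BU\longrightarrow\Pic(\Sph)
$$
given by $L-1$, Bott periodicity and the complex $J$-homomorphism.
\end{thm}

By Proposition~\ref{level}, this extension is $\cA_1$. So (b) gives $o_1\simeq J_\Sph\circ(L-1)$. Other sign conventions would compose this map with $\mu_{-1}$ on the source or with inversion on the target. Both operations commute with the formula of Theorem~\ref{recursion}, and neither changes a space of null-homotopies. Since $J_\Sph$ is additive, we obtain
\begin{equation}\label{formula}
o_d\simeq J_\Sph\circ(L+L^2+\cdots+L^d-d).
\end{equation}

\begin{thm}\label{main thm}
Let $R$ be an $E_\infty$-ring and $d\geq 1$. Consider the fiber over $\cA_{d,R}$ of the restriction map
$$
\Fun(\Lambda_r,\sC_R)^\simeq\longrightarrow\Fun(\Delta,\sC_R)^\simeq.
$$
For $r=\infty$ it is contractible. For $1\leq r<\infty$ it is equivalent to the space of pointed null-homotopies of
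$$
J_R\circ(L^r+L^{2r}+\cdots+L^{dr}-d):\CP\longrightarrow B^2\Pic(R).
$$
\end{thm}

\begin{proof}
Having level $d$ is a condition on the restriction to $\Delta$. So every paracyclic extension has level $d$, and the first claim follows from Proposition~\ref{level}.

For finite $r$, the fiber is therefore the fiber of $\Fun(\Lambda_r,\sC_R)^\simeq\to\Fun(\Lambda_\infty,\sC_R)^\simeq$ over the paracyclic $\cA_{d,R}$. Since $\Lambda_r$ is the homotopy quotient by $B(r\Z)$, this is the space of $B(r\Z)$-equivariant structures on $\cA_{d,R}$, for the trivial action on $\sC_R$. By (b), it is the space of pointed null-homotopies of $o(\cA_{d,R})\circ\mu_r$. By (c), $o(\cA_{d,R})$ is the image of $o_d$ in $B^2\Pic(R)$. Now apply \eqref{formula}.
\end{proof}

\section{Periodic coefficients}\label{sec periodic}

We finish by working out when the null-homotopies exist. Recall that $\pi_1\Pic(R)=(\pi_0R)^\times$, and that $\pi_i\Pic(R)=\pi_{i-1}R$ for $i\geq 2$. Throughout, $d$ and $r$ are positive integers.

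\begin{cor}\label{even}
Suppose the odd homotopy groups of $R$ vanish. Then $\cA_{d,R}$ extends to $\Lambda_r$ if and only if $\pi_*R$ has a unit of degree $rd(d+1)$. In that case, the equivalence classes of extensions form a torsor under a group which has a complete filtration with quotients $(\pi_0R)^\times,\pi_2R,\pi_4R,\ldots$.
\end{cor}

\begin{proof}
On the $2$-cell of $\CP$, the map of Theorem~\ref{main thm} is the class of $\Sigma^{rd(d+1)}R$ in $\pi_0\Pic(R)$. For $k\geq 2$, the obstruction to extending a null-homotopy over the $2k$-cell lies in $\pi_{2k-3}R=0$.

When null-homotopies exist, they form a torsor under $\Map_*(\CP,B\Pic(R))$. This is the limit of a tower with fibers $\Omega^{2k}B\Pic(R)$, for $k\geq 1$. The fibers have trivial $\pi_1$, and have the stated groups as $\pi_0$. The maps in the tower are surjective on $\pi_0$ by the vanishing of obstructions just noted. The claim follows.
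\end{proof}

For $R=\kk[u,u^{-1}]$, this gives the count stated in the introduction.

Next we use Segal's theorem~\cite{S}: the infinite loop map $\gamma:\Omega^\infty\Sigma^\infty\CP\to BU$ extending $L-1$ has a section as a map of spaces. Let $MUP$ be the Thom $E_\infty$-ring of $\Z\times BU\to\Pic(\Sph)$.

\begin{cor}\label{mup}
The following are equivalent.
\begin{enumerate}
\item $\cA_{1,R}$ extends to $\Lambda$.
\item $\cA_{d,R}$ extends to $\Lambda$ for every $d$.
\item $J_R$ is null-homotopic.
\item There is a map of $E_2$-rings $MUP\to R$.
\end{enumerate}
In particular, these conditions force $R$ to be complex orientable.
\end{cor}

\begin{proof}
Theorem~\ref{main thm} shows that (3) implies (2), which implies (1). If (1) holds, then $J_R\circ\gamma$ is the infinite loop extension of a null map, so is null. Composing with Segal's section gives (3).

Condition (3) says that $\Z\times BU\to\Pic(R)$ is null as an $E_2$-map. For a grouplike $E_2$-space over $\Pic(\Sph)$, such null-homotopies are the same as $E_2$-ring maps from its Thom spectrum to $R$ \cite[\S 3]{AB}. So (3) is equivalent to (4).
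\end{proof}

\begin{cor}\label{imJ}
Suppose $\cA_{d,R}$ extends to $\Lambda_r$. Then for every $k\geq 1$, the integer $\sum_{m=1}^d(rm)^{k+1}$ annihilates the image of the complex $J$-homomorphism $\pi_{2k}BU\to\pi_{2k-1}\Sph\to\pi_{2k-1}R$.
\end{cor}

\begin{proof}
By Segal's theorem, there is $\xi\in\pi_{2k+2}\Sigma^\infty\CP$ such that $\gamma_*\xi$ generates $\pi_{2k+2}BU=\Z$. Modulo torsion, $\mu_a$ acts on this stable homotopy group as it does on $H_{2k+2}(\CP;\mathbf Q)$, namely by $a^{k+1}$. So the infinite loop extension of the map in Theorem~\ref{main thm} takes $\xi$ to
$$
\sum_{m=1}^d(rm)^{k+1}\cdot(J_R)_*\gamma_*\xi\ \in\ \pi_{2k+2}B^2\Pic(R)=\pi_{2k-1}R.
$$
This must vanish, and $(J_R)_*\gamma_*\xi$ generates the image in question.
\end{proof}

\begin{example}[$d=2$]\label{ex nine}
The maps $o_2$, $3o_1$ and $o_1\circ\mu_3$ all define circle actions whose generating loop acts by $\Sigma^6$. Take $R=\Sph$ and $k=2$ in the computation above. The complex $J$-homomorphism maps onto $\pi_3\Sph=\Z/24$, and the three maps take $\xi$ to $9$, $3$ and $27$ times the same generator. So $o_2$ is homotopic to neither of the other two.
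\end{example}

\begin{cor}\label{counter}
There is an $E_\infty$-ring $R$ with a unit in $\pi_2R$ such that $\cA_{d,R}$ does not extend to $\Lambda_r$ for any positive integers $d$ and $r$.
\end{cor}

\begin{proof}
Let $R$ be the Thom spectrum of the infinite loop map $\Omega^\infty\Sph\to\Z\times BU$ given by the unit of $ku$. The base is grouplike, so a point of degree one gives a unit in $\pi_2R$.

Suppose an extension exists, and choose an odd prime $p$ not dividing $rd(d+1)$. For $k=p-1$, the integer of Corollary~\ref{imJ} is congruent to $rd(d+1)/2$ modulo $p$, so is prime to $p$. The class $\alpha_1\in\pi_{2p-3}\Sph$ has order $p$ and lies in the image of the complex $J$-homomorphism. Hence it vanishes in $R$.

The unit therefore extends to a map $f:\cof(\alpha_1)\to R_0$, where $R_0$ is the summand of $R$ given by the component $\Omega^\infty_0\Sph$. Let $U$ be the Thom class of $R_0$. Since the Steenrod operation $\mathcal P^1$ detects $\alpha_1$, we have $f^*\mathcal P^1U\neq 0$. On the other hand, $\mathcal P^1U$ is the reduction of $qU$, where $q\in H^{2p-2}(\Omega_0^\infty\Sph;\Z)$ is a polynomial in the Chern classes. This cohomology group is finite. So $f^*(qU)$ is a torsion element of $H^{2p-2}(\cof(\alpha_1);\Z)=\Z$, and is zero. This is a contradiction.
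\end{proof}

\begin{thebibliography}{DKSS}

\bibitem[Ab]{Ab} F.~Abell\'an, \emph{Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction}, arXiv:2609.17282.

\bibitem[ACB]{AB} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019).

\bibitem[B]{B} F.~Beckert, \emph{The bivariant parasimplicial $S_\bullet$-construction}, thesis, Bergische Universit\"at Wuppertal, 2018.

\bibitem[D]{D} T.~Dyckerhoff, \emph{A categorified Dold--Kan correspondence}, arXiv:1710.08356.

\bibitem[DJL]{DJL} T.~Dyckerhoff, G.~Jasso and Y.~Lekili, \emph{The symplectic geometry of higher Auslander algebras: symmetric products of disks}, arXiv:1911.11719.

\bibitem[DJW]{DJW} T.~Dyckerhoff, G.~Jasso and T.~Walde, \emph{Simplicial structures in higher Auslander--Reiten theory}, Adv. Math. 355 (2019).

\bibitem[DK1]{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Triangulated surfaces in triangulated categories}, arXiv:1306.2545.

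\bibitem[DK2]{DK2} T.~Dyckerhoff and M.~Kapranov, \emph{Crossed simplicial groups and structured surfaces}, arXiv:1403.5799.

\bibitem[DKSS]{DKSS} T.~Dyckerhoff, M.~Kapranov, V.~Schechtman and Y.~Soibelman, \emph{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, arXiv:2106.02873.

\bibitem[H]{H} T.~Heine, \emph{A categorified paracyclic Dwyer--Kan correspondence}, arXiv:2612.16787.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem[L]{L} J.~Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint, \texttt{www.math.ias.edu/\~{}lurie/papers/Waldhaus.pdf}.

\bibitem[N]{N} D.~Nadler, \emph{Cyclic symmetries of $A_n$-quiver representations}, Adv. Math. 269 (2015).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

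\bibitem[P]{P} T.~Poguntke, \emph{Higher Segal structures in algebraic $K$-theory}, preprint, 2017.

\bibitem[S]{S} G.~Segal, \emph{The stable homotopy of complex projective space}, Quart. J. Math. Oxford 24 (1973).

\bibitem[SZ]{SZ} V.~Shende and P.~Zhou, \emph{Topological algebra of symplectic geometry of symmetric powers}, arXiv:2604.01208.

\end{thebibliography}

\end{document}
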